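\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ld}{L^2_{\Div}}
\newcommand{\Hd}{H^1_{\Div}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathsf T}
\newcommand{\ddt}{\tfrac{d}{dt}}
\newcommand{\tu}{\tilde u}
\newcommand{\tth}{\tilde\theta}
\newcommand{\tm}{\tilde m}
\newcommand{\tih}{\tilde h}
\newcommand{\tp}{\tilde\psi}

\title[Two-phase ferrofluids with finite energy]{Finite energy weak solutions of a two-phase diffuse interface model of ferrofluids with degenerate susceptibility}
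\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a diffuse interface model for a ferrofluid in contact with a second liquid, in which the Navier--Stokes and Cahn--Hilliard equations are coupled to magnetostatics and to a transport equation for the magnetization. Lanthaler and Weber constructed global weak solutions for an arctangent susceptibility, a potential of at most quadratic growth, equal densities, and an initial magnetization in $L^p$ with $p>12/5$. We prove existence for all data of finite energy on bounded Lipschitz domains in two and three dimensions. The susceptibility may degenerate at any rate, and the potential may grow at any rate or be singular. For singular potentials, such as the Flory--Huggins potential, one phase may be exactly non-magnetic and the densities may differ. We justify the limit of zero relaxation time $\tau$ in the same generality. We also prove weak--strong uniqueness, and convergence at the optimal rate $O(\tau)$ when the limit is regular and the data are well prepared.
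\end{abstract}
\maketitle

\section{Introduction}
A ferrofluid carries a stable dispersion of magnetic nanoparticles, so it can be moved and shaped by a magnet \cite{Ros}. It often shares its container with a second liquid that does not respond to the field. Nochetto, Salgado and Tomas \cite{NST} proposed a diffuse interface model for this situation. Lanthaler and Weber \cite{LW} added a magnetic term to its chemical potential and obtained an energy law that is uniform in the relaxation time. We study their model, and we allow different densities by including the mass flux of Abels, Garcke and Gr\"un \cite{AGG}:
\begin{subequations}\label{sys}
\begin{align}
(\rho u)_t+\Div(u\otimes j)+\nabla p&=\Div(\nu\T u)+\mu_0(m\cdot\nabla)h-\varepsilon\lambda\Delta\theta\nabla\theta,\qquad \Div u=0,\\
\tau\big(m_t+(u\cdot\nabla)m\big)&=-(m-\chi h),\\
h&=\nabla\varphi,\qquad \Div(m+h)=0,\\
\theta_t+u\cdot\nabla\theta&=\Div(\kappa\nabla\psi),\\
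\psi&=-\varepsilon\lambda\Delta\theta+\frac\lambda\varepsilon F'(\theta)-\frac{\mu_0\chi'(\theta)}{2\chi(\theta)^2}|m|^2.\label{syspsi}
\end{align}
\end{subequations}
The unknowns are the velocity $u$, pressure $p$, magnetization $m$, magnetic field $h$, phase field $\theta$ and chemical potential $\psi$. The density $\rho$, viscosity $\nu$, mobility $\kappa$ and susceptibility $\chi$ are given functions of $\theta$, with $\rho$ affine. We write $\T u$ for the symmetric gradient and $j=\rho u-\rho'\kappa\nabla\psi$ for the mass flux. The constants $\mu_0,\varepsilon,\lambda$ are positive and $\tau\ge0$ is the relaxation time. Given an applied field $h_a$, the conditions on the boundary of the domain $D$ are
\[
u=0,\qquad (m+h-h_a)\cdot\mathbf n=0,\qquad \nabla\theta\cdot\mathbf n=\nabla\psi\cdot\mathbf n=0 .
\]
For $\rho\equiv1$ and constant $\kappa$ this is the system of \cite{LW}.

The main difficulty is the last term in \eqref{syspsi}. The energy controls $|m|^2/\chi$ only in $L^1$, and $\chi$ is meant to vanish in the non-magnetic phase. The existence proof in \cite{LW} uses the bound $|\chi'|\le C\chi^2$ together with extra integrability of $m$. This bound forces $\chi(s)\ge c/(1+|s|)$. It therefore excludes the logistic sigmoid suggested in \cite{NST}, and every susceptibility that actually vanishes in one phase.

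We use the sign of the term instead of its size. Under the one-sided condition $s\chi'(s)\le K\chi(s)^2$, the term pushes $\theta$ away from the values where $\chi$ degenerates. This gives a tail estimate (Lemma~\ref{tail}), from which we obtain uniform integrability of the term and strong convergence of $\nabla\theta$ with no assumption beyond finite energy. The same estimate closes a relative energy argument. The approximate solutions come from a scheme with an exact energy balance.

\subsection{Related works}
The closest result is the existence theorem of \cite{LW}. It assumes a smooth simply connected domain, $\rho\equiv1$, constant $\kappa$, $\chi(s)=\chi_0(\frac12+\frac1\pi\arctan\frac s\varepsilon)$, $|F'(s)|\le C(1+|s|)$, and $m_0\in L^p$ with $p>12/5$. That paper also proves convergence as $\tau\to0$, without a rate. The statement assumes $\inf\chi>0$, and the proof uses $(1+|s|)|\chi'|\le C\chi$. We know of no later improvement of either result.

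For the single-phase Rosensweig system, Nochetto, Trivisa and Weber \cite{NTW} constructed weak solutions and proved convergence to regular limits at the rate $\sqrt\tau$, using the relative entropy method \cite{Daf}. We take from them the divergence form of the Kelvin force and the use of the DiPerna--Lions theory \cite{DL} for the compactness of $m$. Cancellations related to those in Section~\ref{secrel} appear in the numerical analysis of single-phase models in \cite{BNS,BN}. Singular potentials with unequal densities were treated in \cite{ADG} without magnetic effects, and in \cite{KMS} for a different magnetic model in which the magnetization diffuses.

Several of our tools are classical. Sign conditions and monotone test functions come from semilinear elliptic theory \cite{BS,Webb}, and our bound for the mean of $\psi$ adapts \cite{KNP}. Solving a transport equation exactly inside a Galerkin scheme is standard for inhomogeneous fluids \cite{AKM}, as is the skew-symmetric form of the inertial terms \cite{GQ}.

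\subsection{Outline of this article}
Section~\ref{secmain} contains the definitions, the three main theorems and the preliminary lemmas. Existence is proved in Section~\ref{secex}, the relaxation limit in Section~\ref{sectau}, and the stability estimate in Section~\ref{secrel}. The appendix treats the magnetization equation.

\section{Main results}\label{secmain}
\subsection{Notation and definition of global weak solutions}
Let $D\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, let $T>0$, and put $D_T=(0,T)\times D$. We write $(\cdot,\cdot)$ for the integral of a product over $D$, $\|\cdot\|$ for the $L^2(D)$ norm, and $\bar z$ for the mean of $z$. A function is $C^1$ on a closed set if it is the restriction of a $C^1$ function. The spaces $\Ld$ and $\Hd$ are the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence free fields. We set
\[
\V=\{v\in C^1(\overline D)^d:\ \Div v=0,\ v|_{\partial D}=0\}\subset\Hd,
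\]
with the $C^1$ norm. The orthogonal projection of $L^2(D)^d$ onto $\nabla H^1(D)$ is denoted by $Q$. The nearest point projection of $\R$ or $\R^d$ onto the centered closed ball of radius $r$ is $\Gamma_r$, with $\Gamma_\infty=\mathrm{id}$. Our tensor convention is $(a\otimes c):\nabla v=a\cdot(c\cdot\nabla)v$.

Divide $\rho,\nu,p,\psi$ by $\varepsilon\lambda$, multiply $\kappa$ by $\varepsilon\lambda$, divide $F$ by $\varepsilon^2$, and multiply $m,h,h_a$ by $(\mu_0/(\varepsilon\lambda))^{1/2}$. This reduces \eqref{sys} to the case $\mu_0=\varepsilon=\lambda=1$, which we consider from now on.

Let $I=(-\ell,\ell)$, where $\ell=\infty$ (regular potentials) or $\ell=1$ (singular potentials). We assume:
\begin{enumerate}[label=(A\arabic*)]
\item $\nu,\kappa\in C(\R)$ are bounded above and below by positive constants, $\rho$ is affine, and $\rho_*:=\inf_I\rho>0$. In particular $\rho$ is constant if $\ell=\infty$.
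\item $F\in C(\overline I)\cap C^1(I)$, and for some $\omega\ge0$ the function $G(s)=F(s)+\frac\omega2s^2$ satisfies $G'(s)\to\pm\infty$ as $s\to\pm\ell$.
\item $\chi\in C(\overline I)\cap C^1(I)$, and there are $\chi_0,K>0$ with $0<\chi(s)\le\chi_0$ and $s\chi'(s)\le K\chi(s)^2$ for $s\in I$.
\item $h_a\in W^{1,1}(0,T;L^2(D)^d)$ and $\Div h_a=0$.
\end{enumerate}
By (A2), $G$ is bounded below. After adding a constant to $F$ we have $G\ge0$. We abbreviate
\[
q=m-\chi(\theta)h,\qquad b=-\frac{\chi'(\theta)}{2\chi(\theta)^2}|m|^2,\qquad S=h\otimes(m+h)-\nabla\theta\otimes\nabla\theta .
\]
The energy and the dissipation are
\[
E=\int_D\Big(\frac\rho2|u|^2+\frac12|\nabla\theta|^2+F(\theta)+\frac{|m|^2}{2\chi(\theta)}+\frac12|h|^2\Big),\qquad
\mathcal D=\int_D\Big(\nu|\T u|^2+\kappa|\nabla\psi|^2+\frac{|q|^2}{\tau\chi(\theta)}\Big).
\]
Where $\chi=0$, the quotient $|m|^2/\chi$ means $0$ if $m=0$ and $+\infty$ otherwise. For $\tau=0$ the last term of $\mathcal D$ is omitted.

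We call $(u_0,\theta_0,m_0)\in\Ld\times H^1\times L^2$ \emph{finite energy data} if $\theta_0\in\overline I$ a.e., $\bar\theta_0\in I$, and their energy $E_0$, computed with $h=Q(h_a(0)-m_0)$, is finite.

\begin{definition}\label{def}
Let $\tau\ge0$. A \emph{weak solution} of \eqref{sys} with finite energy data $(u_0,\theta_0,m_0)$ is a tuple $(u,\theta,m,h,\psi)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Regularity.} We have $u\in C_w([0,T];\Ld)\cap L^2(0,T;\Hd)$, $\theta\in L^\infty(0,T;H^1)\cap C([0,T];L^2)$, $m,h\in C([0,T];L^2)$ and $\psi\in L^2(0,T;H^1)$. Moreover $\theta\in I$ a.e.\ in $D_T$, and $F'(\theta),b\in L^1(D_T)$.
\item \textbf{Magnetostatics.} $h=Q(h_a-m)$.
\item \textbf{Evolution equations.} We have $(u,\theta,m)(0)=(u_0,\theta_0,m_0)$ and, in distributions on $(0,T)$,
\begin{align}
\ddt(\rho u,v)&=(u\otimes j-\nu\T u-S,\nabla v),&&v\in\V,\label{wu}\\
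\tau\ddt(m,w)&=\tau(m,(u\cdot\nabla)w)-(q,w),&&w\in C^1(\overline D)^d,\label{wm}\\
\ddt(\theta,z)&=(\theta u-\kappa\nabla\psi,\nabla z),&&z\in H^1.\label{wt}
\end{align}
For a.e.\ $t$,
\begin{equation}\label{wp}
(\psi,z)=(\nabla\theta,\nabla z)+(F'(\theta)+b,z),\qquad z\in H^1\cap L^\infty .
\end{equation}
\item \textbf{Energy inequality.} For a.e.\ $t$,
\begin{equation}\label{en}
E(t)+\int_0^t\mathcal D\le E_0+\int_0^t(\partial_th_a,h).
\end{equation}
\end{enumerate}
\end{definition}
By (i) and Fatou's lemma, $E$ is lower semicontinuous in time, so \eqref{en} holds for every $t$. Mollification in time shows that \eqref{wu}--\eqref{wt} extend, with the usual extra term, to test functions in $C^1(\overline{D_T})$, where $v(t)\in\V$ in \eqref{wu}.

\subsection{Main theorems}
\begin{theorem}\label{T1}
Assume (A1)--(A4) and let $\tau>0$. For all finite energy data, \eqref{sys} has a weak solution on $[0,T]$.
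\end{theorem}

\begin{remark}
Condition (A3) holds for every bounded, positive, nondecreasing $\chi\in C^1(I)$ such that $s\chi'(s)$ is bounded for $s>0$. Nothing is required of the rate of decay as $s\to-\ell$. Theorem~\ref{T1} thus covers the following cases.
\begin{enumerate}[label=(\alph*)]
\item The existence theorem of \cite{LW}. Its data have finite energy, because $1/\chi(\theta_0)\le C(1+|\theta_0|)\in L^6$ and $|m_0|^2\in L^{6/5}$. The condition $m_0\in L^p$, $p>12/5$, is no longer needed. For bounded $\theta_0$, for instance, every $m_0\in L^2$ is allowed.
\item The logistic profile $\chi_0/(1+e^{-s/\varepsilon})$, and the untruncated potential $\frac14(1-s^2)^2$.
\item The Flory--Huggins potential $c_1[(1+s)\log(1+s)+(1-s)\log(1-s)]-c_2s^2$, $c_1>0$, with any two positive densities and $\chi(s)=\chi_0(\frac{1+s}2)^\beta$, $\beta>0$. Here $\chi(-1)=0$, and the data may contain regions of either pure phase.
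\end{enumerate}
We do not treat a regular potential combined with a susceptibility that vanishes on a half-line.
\end{remark}

\subsubsection{Limit of zero relaxation time}
Let $H_0\in\nabla H^1$ be the solution of $Q((1+\chi(\theta_0))H_0-h_a(0))=0$ given by the Lax--Milgram lemma. Then $M_0=\chi(\theta_0)H_0$ is the equilibrium magnetization associated with $\theta_0$.

\begin{theorem}\label{T2}
Assume (A1)--(A4). Consider weak solutions with relaxation times $\tau_k\downarrow0$ and fixed finite energy data $(u_0,\theta_0,m_0)$. A subsequence converges to a weak solution with $\tau=0$ and data $(u_0,\theta_0,M_0)$. The fields $u,m,h$ converge in $L^2(D_T)$, the phase field converges in $L^2(0,T;H^1)\cap C([0,T];L^2)$, and the chemical potential converges weakly in $L^2(0,T;H^1)$.
\end{theorem}
In particular, the limit satisfies \eqref{en} with its own initial energy, even if $m_0\ne M_0$.

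\subsubsection{Weak--strong uniqueness and rate of convergence}
We call a weak solution $(U,\Theta,M,H,\Psi)$ \emph{regular} if $\Theta$ takes values in a compact subset of $I$ and
\[
U,\ \Theta,\ \nabla\Theta,\ \Psi,\ M,\ H,\ M_t+(U\cdot\nabla)M\ \in C^1(\overline{D_T}).
\]
\begin{theorem}\label{T3}
Assume (A1)--(A4), that $F,\chi\in C^{2,1}_{\rm loc}(I)$, and that $\nu,\kappa$ are Lipschitz. Let $(U,\Theta,M,H,\Psi)$ be a regular solution with relaxation time $\sigma\ge0$. Let $\tau>0$, or $\tau=\sigma=0$. Then every weak solution with relaxation time $\tau$ and the same data satisfies
\begin{multline*}
\sup_{[0,T]}\big(\|u-U\|+\|\theta-\Theta\|_{H^1}+\|m-M\|+\|h-H\|\big)\\
+\|\nabla(u-U)\|_{L^2(D_T)}+\|\nabla(\psi-\Psi)\|_{L^2(D_T)}\le C|\tau-\sigma|,
\end{multline*}
where $C$ depends neither on $\tau$ nor on the weak solution.
\end{theorem}
For $\tau=\sigma$ this is weak--strong uniqueness. For $\sigma=0$ it gives the rate $O(\tau)$, which is optimal by Remark~\ref{sharp}. The existence of the regular solution is a hypothesis, and we ask more smoothness of it than \cite{NTW} does for the single-phase rate $\sqrt\tau$.

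\subsection{Useful identities and preliminary results}
\subsubsection{Energy bounds}
By \eqref{wt}, the mean of $\theta$ is conserved, $\theta_t\in L^2(0,T;(H^1)^*)$, and
\begin{equation}\label{cont}
\langle\rho_t,z\rangle=(j,\nabla z),\qquad \tfrac12\ddt\|\theta\|^2=-(\kappa\nabla\psi,\nabla\theta).
\end{equation}
The quantity $\mathcal H=E+\frac\omega2\|\theta\|^2$ is the energy with $F$ replaced by $G$, so it is a sum of nonnegative terms. From \eqref{en}, \eqref{cont} and Young's inequality,
\[
\mathcal H(t)+\frac12\int_0^t\mathcal D\le\mathcal H(0)+C\int_0^t(1+\|\partial_th_a\|)(1+\mathcal H).
\]
Gr\"onwall's lemma gives
\begin{equation}\label{ap}
\mathcal H(t)+\frac12\int_0^t\mathcal D\le C_*,
\end{equation}
where $C_*$ depends only on $T,h_a,\omega,\sup\kappa$ and an upper bound for $\mathcal H(0)$. Recall also that $\|\nabla v\|^2=2\|\T v\|^2$ on $\Hd$.

\subsubsection{Kelvin and capillary forces}
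\begin{lemma}\label{forces}
Let $v\in\V$.
\begin{enumerate}[label=(\alph*)]
\item If $m$ is Lipschitz and $h=Q(h_a-m)$, then $(h,(v\cdot\nabla)m)=(h\otimes(m+h),\nabla v)$.
\item If $\theta\in H^1$ and $\Delta\theta\in L^2$, then $-(\Delta\theta,v\cdot\nabla\theta)=(\nabla\theta\otimes\nabla\theta,\nabla v)$.
\item If $B\in C^1(\overline D)^d$ and $z\in H^1$, then $((v\cdot\nabla)B,\nabla z)=(\nabla z\otimes B,\nabla v)+(\Div B,v\cdot\nabla z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Interior elliptic regularity gives $h,\nabla\theta\in H^1_{\rm loc}$. Since $\nabla h$ is symmetric and $\Div(m+h)=0$,
\[
(\nabla m)^\top h=\nabla(m\cdot h+\tfrac12|h|^2)-\Div(h\otimes(m+h)),\qquad
\Delta\theta\nabla\theta=\Div(\nabla\theta\otimes\nabla\theta)-\tfrac12\nabla|\nabla\theta|^2 .
\]
If a tensor field $X$ and its divergence are in $L^1(D)$, then $(\Div X,v)=-(X,\nabla v)$. To see this, cut $v$ off near $\partial D$; the gradients stay bounded because $|v|\le C\operatorname{dist}(\cdot,\partial D)$. This proves (a) and (b). For (c), the tensor $X=B\otimes v-v\otimes B$ is antisymmetric and vanishes on $\partial D$. Hence $(\Div X,\nabla z)=0$ for smooth $z$, and by density for $z\in H^1$.
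\end{proof}

\subsubsection{Magnetization equation}
The next lemma is proved in the appendix. Solutions are understood as in \eqref{wm}.
\begin{lemma}\label{mag}
Fix $\tau>0$. Let $u\in L^2(0,T;\Hd)$, $m_0\in L^2$, $h_a\in L^1(0,T;L^2)$ and $k\in(0,\infty]$, and let $c:D_T\to[0,\chi_0]$ be measurable. Then
\begin{equation}\label{meq}
m_t+(u\cdot\nabla)m=-\tau^{-1}\Gamma_k\big(m-c\,Q(h_a-m)\big),\qquad m(0)=m_0,
\end{equation}
has a unique solution $m\in C([0,T];L^2)$. Suppose a sequence of such data satisfies $u_n\to u$ in $L^2(D_T)$, $m_{0,n}\to m_0$ in $L^2$, $h_{a,n}\to h_a$ in $L^1(0,T;L^2)$, $k_n\to k$, and $c_n\to c$ in measure. Then $m_n\to m$ in $C([0,T];L^2)$.
\end{lemma}

\subsubsection{Regularized coefficients and the tail estimate}
Fix $\bar r,r_0$ with $|\bar\theta_0|<\bar r<r_0<\ell$ and $sG'(s)>0$ for $r_0\le|s|<\ell$. For $r\in[r_0,\ell)$ let
\[
\gamma(r)=\inf\{|G'(s)|:r\le|s|<\ell\}>0 .
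\]
Then $\gamma(r)\to\infty$ as $r\to\ell$. Let $G_r\in C^1(\R)$ equal $G$ on $[-r,r]$ and be affine on each side of this interval. Put $F_r(s)=G_r(s)-\frac\omega2s^2$. We have
\begin{equation}\label{Gr}
G_r(s)\ge\gamma(r)(|s|-r)_+,\qquad |G_r'(s)|\ge\gamma(\alpha)\quad\text{if }r_0\le\alpha\le r,\ |s|\ge\alpha .
\end{equation}
Choose an odd nondecreasing $\beta_r\in C^1(\R)$ that is concave on $[0,\infty)$, equals the identity on $[-r,r]$, and takes values in a compact subset of $I$. Put $\chi_r=\chi\circ\beta_r$. Then $1/\chi_r$ and $\chi_r'$ are bounded. Since $0\le s\beta_r'(s)/\beta_r(s)\le1$, we still have $s\chi_r'\le K\chi_r^2$. For $r=\ell$ we set $(F_r,G_r,\chi_r)=(F,G,\chi)$.

\begin{lemma}\label{tail}
Let $r\in[r_0,\ell]$, $m\in L^2$ and $\theta,g\in H^1$, with $\theta\in I$ a.e.\ if $r=\ell$. Define $b$ using $\chi_r$, and put $f=G_r'(\theta)+b$ and $R=|G_r'(\theta)|+|b|$. Suppose that $R\in L^1$ and
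\begin{equation}\label{ell}
(\nabla\theta,\nabla z)+(f,z)=(g,z),\qquad z\in H^1\cap L^\infty .
\end{equation}
Then for every $\alpha\ge r_0$,
\begin{equation}\label{t1}
\int_{\{|\theta|>\alpha\}}|\theta|R\le\int_{\{|\theta|>\alpha\}}\big(|\theta||g|+K|m|^2\big).
\end{equation}
Moreover $\theta R\in L^1$ and
\begin{equation}\label{t2}
\|\nabla\theta\|^2=(g-f,\theta).
\end{equation}
If $|\bar\theta|\le\bar r$, then, with $C$ independent of $r$,
\begin{equation}\label{t3}
|\bar g|+\int_D(1+|\theta|)R\le C\big(1+\|m\|^2+\|\nabla g\|\|\nabla\theta\|\big).
\end{equation}
\end{lemma}
Note that \eqref{wp} is \eqref{ell} with $g=\psi+\omega\theta$.
\begin{proof}
We have $\theta b\ge-\frac K2|m|^2$, so $|\theta b|\le\theta b+K|m|^2$. Therefore
\begin{equation}\label{sign}
|\theta|R\le\theta f+K|m|^2\ \text{ on }\{|\theta|>r_0\},\qquad R\le C(1+|m|^2)\ \text{ on }\{|\theta|\le r_0\}.
\end{equation}
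Let $\zeta_n$ be the odd function with $\zeta_n(s)=\min\{s,n,n(s-\alpha)_+\}$ for $s\ge0$. It is bounded, Lipschitz and nondecreasing, so \eqref{ell} gives $(f,\zeta_n(\theta))\le(g,\zeta_n(\theta))$. Multiply the first inequality of \eqref{sign} by $\zeta_n(\theta)/\theta$ and integrate. This factor increases to the indicator of $\{|\theta|>\alpha\}$, and \eqref{t1} follows by monotone convergence.

Hence $\theta R\in L^1$. Taking $z=\Gamma_n\theta$ and letting $n\to\infty$ gives \eqref{t2}.

The choice $z=1$ gives $\bar f=\bar g$. By \eqref{t2} and the Poincar\'e inequality,
\[
(f,\theta-\bar\theta)\le(g-\bar g,\theta-\bar\theta)\le C\|\nabla g\|\|\nabla\theta\| .
\]
On $\{|\theta|>r_0\}$ the ratio $(\theta-\bar\theta)/\theta$ lies in $[c,2]$, where $c=1-\bar r/r_0$. There \eqref{sign} gives $f(\theta-\bar\theta)\ge c|\theta|R-2K|m|^2$. Using the second part of \eqref{sign} on the complement, we obtain \eqref{t3}.
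\end{proof}

\section{Existence of weak solutions: Proof of Theorem \ref{T1}}\label{secex}
The approximation has two parameters. The index $k$ fixes a finite dimensional velocity space, the regularized coefficients and a truncation of the relaxation term. The index $n$ fixes a Galerkin space for $\theta$. The magnetization is not discretized. We solve the scheme, let $n\to\infty$, prove a compactness result, and use it to let $k\to\infty$.

\subsection{Approximation scheme}
Choose increasing finite dimensional spaces $\V_k\subset\V$ with dense union, and constants $L_k$ with $\|v\|_{L^\infty}^2\le L_k\|v\|^2$ on $\V_k$. Then choose $r_k\in[r_0,\ell)$ with $r_k\to\ell$ and $\gamma(r_k)\ge k|\rho'|L_k$. By \eqref{Gr}, $\rho(s)\ge\rho_*-|\rho'|G_{r_k}(s)/\gamma(r_k)$ for all $s\in\R$. Hence
\begin{equation}\label{mass}
(\rho(\theta)v,v)\ge\Big(\rho_*-\frac1k\int_DG_{r_k}(\theta)\Big)\|v\|^2,\qquad v\in\V_k .
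\end{equation}
This replaces pointwise positivity of the approximate density, which may fail.

Let $u_0^k$ be the $L^2$ projection of $u_0$ onto $\V_k$, and set
\[
\theta_0^k=\Gamma_{r_k}\theta_0,\qquad m_0^k=\min\Big\{1,\sqrt{\chi(\theta_0^k)/\chi(\theta_0)}\Big\}\,\Gamma_km_0 .
\]
Where $\chi(\theta_0)=0$ we have $m_0=0$, and we put $m_0^k=0$. These data converge in $L^2$ to $(u_0,\theta_0,m_0)$. None of $|\nabla\theta_0|$, $G(\theta_0)$ and $|m_0|^2/\chi(\theta_0)$ is increased pointwise. So the energies $E_0^k$ of the new data satisfy $\limsup E_0^k\le E_0$.

Let $\W_n$ be the span of the first $n$ eigenfunctions of the Neumann Laplacian, including the constants. Let $P_n$ be the $L^2$ projection onto $\W_n$; it is also orthogonal in $H^1$. Until the end of Section~\ref{secn}, we write $r=r_k$ and form $b,q,E,\mathcal H$ with $(F_r,\chi_r)$. We seek $(u,\theta)\in C^1([0,T];\V_k\times\W_n)$, starting from $(u_0^k,P_n\theta_0^k)$, such that for all $v\in\V_k$ and $z\in\W_n$,
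\begin{subequations}\label{gal}
\begin{gather}
(\rho u_t+\tfrac12\rho_tu,v)+\tfrac12(v\otimes j,\nabla u)-\tfrac12(u\otimes j,\nabla v)
+(\nu\T u+h\otimes(m+h),\nabla v)=(\psi-b,v\cdot\nabla\theta),\label{gu}\\
(\theta_t+u\cdot\nabla\theta,z)=-(\kappa\nabla\psi,\nabla z),\qquad \psi=-\Delta\theta+P_n(F_r'(\theta)+b),\label{gt}\\
m_t+(u\cdot\nabla)m=\xi:=-\tau^{-1}\Gamma_kq,\qquad m(0)=m_0^k,\qquad h=Q(h_a-m).\label{gm}
\end{gather}
\end{subequations}

\subsection{Energy balance and global existence for the scheme}
For any $x=(u,\theta)\in C([0,T];\V_k\times\W_n)$, Lemma~\ref{mag} gives a solution $m=m[x]$ of \eqref{gm}, which depends continuously on $x$. The flow of $u$ is Lipschitz and preserves $D$. Integration along it gives
\begin{equation}\label{minf}
|m|\le k(1+T/\tau).
\end{equation}
We claim that for $a\in H^1(D_T)$,
\begin{align}
\tfrac12\ddt(a,|m|^2)&=(am,\xi)+\tfrac12(a_t+u\cdot\nabla a,|m|^2),\label{e1}\\
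\tfrac12\ddt\|h\|^2&=(h,\partial_th_a-\xi)+(h\otimes(m+h),\nabla u).\label{e2}
\end{align}
If the initial value and the source $\xi$ are smooth, then $m$ is Lipschitz. In that case \eqref{e1} is the product rule, and \eqref{e2} follows from $\frac12\ddt\|h\|^2=(h,\partial_th_a-m_t)$ and Lemma~\ref{forces}(a). In general, approximate $m_0^k$ and $\xi$ in $L^2$ by uniformly bounded smooth functions. The solutions of the linear transport equation stay bounded and converge in $C([0,T];L^2)$. Both identities, integrated in time, pass to the limit.

Now let $x$ solve \eqref{gal} on some time interval. The choices $v=u$ and $z=\psi$ give
\begin{align*}
\tfrac12\ddt(\rho u,u)+(\nu\T u,\T u)&=-(h\otimes(m+h),\nabla u)+(\psi-b,u\cdot\nabla\theta),\\
\ddt\int_D\big(\tfrac12|\nabla\theta|^2+F_r(\theta)\big)&=(\psi-b,\theta_t)=-(\kappa\nabla\psi,\nabla\psi)-(\psi,u\cdot\nabla\theta)-(b,\theta_t).
\end{align*}
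For $a=1/\chi_r(\theta)$, the last term in \eqref{e1} equals $(b,\theta_t+u\cdot\nabla\theta)$. Adding the four identities, we get the exact balance
\begin{equation}\label{bal}
\frac{dE}{dt}+\mathcal D_k=(\partial_th_a,h),\qquad
\mathcal D_k=\int_D\Big(\nu|\T u|^2+\kappa|\nabla\psi|^2+\frac{q\cdot\Gamma_kq}{\tau\chi_r(\theta)}\Big),
\end{equation}
where $q\cdot\Gamma_kq\ge0$.

Let $\mathcal O\subset\V_k\times\W_n$ be the open set where $\int_DG_r(\theta)<k\rho_*/2$. There \eqref{mass} gives $(\rho v,v)\ge\frac{\rho_*}2\|v\|^2$. For large $k$ and $n\ge n(k)$, the initial point lies in $\mathcal O$ and $\mathcal H(0)\le E_0+\frac\omega2\|\theta_0\|^2+1$. The functions $1$ and $\theta$ are admissible in \eqref{gt}. So, as long as $x$ stays in $\mathcal O$, the mean of $\theta$ is conserved and \eqref{ap} holds with $\mathcal D_k$ in place of $\mathcal D$, with $C_*$ independent of $k,n$. For $k>2C_*/\rho_*$, this confines $x$ to a fixed compact set $\mathcal K\subset\mathcal O$.

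On $\mathcal O$, equations \eqref{gu}--\eqref{gt} can be solved for the time derivatives and written as $x'=\mathcal G(t,x,m[x](t))$. On fields $m$ satisfying \eqref{minf}, with the $L^2$ topology, $\mathcal G$ is continuous. It is bounded when $x$ ranges over a compact subset of $\mathcal O$. Choose $\zeta\in C_c(\mathcal O)$ equal to $1$ near $\mathcal K$. The map
\[
x\mapsto(u_0^k,P_n\theta_0^k)+\int_0^{\,\cdot}\zeta(x(t))\,\mathcal G(t,x(t),m[x](t))\,dt
\]
is continuous on $C([0,T];\V_k\times\W_n)$ and has precompact range. By Schauder's theorem it has a fixed point. The fixed point solves \eqref{gal} as long as $\zeta(x)=1$, so it never leaves $\mathcal K$. Thus \eqref{gal} has a solution on $[0,T]$.

\subsection{Passing $n\to\infty$}\label{secn}
Fix a large $k$. By \eqref{ap}, $u_n$ is bounded in $L^\infty(0,T;\V_k)$, $\theta_n$ in $L^\infty(0,T;H^1)$, and $\nabla\psi_n$ in $L^2(D_T)$. By \eqref{minf}, $b_n$ is uniformly bounded, and $F_r'$ grows at most linearly. So \eqref{gt} bounds $\psi_n$ in $L^2(0,T;H^1)$, $\Delta\theta_n$ in $L^2(D_T)$, and $\partial_t\theta_n$ in $L^2(0,T;(H^1)^*)$. Since $(\rho_tu,v)=\rho'\langle\theta_t,u\cdot v\rangle$, \eqref{gu} and \eqref{mass} bound $\partial_tu_n$ in $L^2(0,T;\V_k)$.

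Pass to a subsequence along which all these quantities converge weakly. Then $u_n\to u$ in $C([0,T];\V_k)$, and $\theta_n\to\theta$ in $C([0,T];L^2)$ by the Aubin--Lions--Simon lemma \cite{Sim}. The inequality $\|\nabla z\|^2\le\|z\|\|\Delta z\|$ on $\bigcup\W_n$ gives $\theta_n\to\theta$ in $L^2(0,T;H^1)$. By Lemma~\ref{mag}, $m_n$ and $h_n$ converge in $C([0,T];L^2)$ to the solution of \eqref{gm}. Hence $b_n\to b$ in $L^2(D_T)$.

Each product in \eqref{gal} contains at most one factor that converges only weakly. The limit therefore satisfies \eqref{gu} and \eqref{wt}. It also satisfies \eqref{wp} with $(F_r,\chi_r)$, and $\Delta\theta\in L^2(D_T)$. By \eqref{cont},
\[
\langle\rho_t,u\cdot v\rangle=(v\otimes j,\nabla u)+(u\otimes j,\nabla v).
\]
So the first three terms of \eqref{gu} add up to $\ddt(\rho u,v)-(u\otimes j,\nabla v)$. By Lemma~\ref{forces}(b), its right-hand side is
\[
(-\Delta\theta+F_r'(\theta),v\cdot\nabla\theta)=(\nabla\theta\otimes\nabla\theta,\nabla v).
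\]
Thus \eqref{wu} holds for $v\in\V_k$.

Denote this limit by $(u_k,\theta_k,m_k,h_k,\psi_k)$ and its energy by $E_k$. Weak lower semicontinuity in \eqref{bal} and \eqref{ap} gives
\begin{gather}
E_k(t)+\int_0^t\mathcal D_k\le E_0^k+\int_0^t(\partial_th_a,h_k),\label{enk}\\
\sup_{[0,T]}\big(\|u_k\|+\|\theta_k\|_{H^1}+\|m_k\|\big)+\|\nabla u_k\|_{L^2(D_T)}+\|\nabla\psi_k\|_{L^2(D_T)}\le C,\label{unif}
\end{gather}
with $C$ independent of $k$.

\subsection{Compactness}
The following result does not use the magnetization equation, so it will also serve in Section~\ref{sectau}.

\begin{proposition}\label{comp}
Let $r_k\in[r_0,\ell]$ tend to $\ell$, and let $\V_k\subset\V$ be nondecreasing subspaces with dense union. Let $(u_k,\theta_k,m_k,h_k,\psi_k)$ satisfy Definition~\ref{def}(i)--(ii), \eqref{wu} for $v\in\V_k$, \eqref{wt} and \eqref{wp}, all with $(F_{r_k},\chi_{r_k})$. The condition $\theta_k\in I$ is required only if $r_k=\ell$. Assume \eqref{unif}, and that $(u_k,\theta_k)(0)\to(u_0,\theta_0)$ in $L^2$. Then, along subsequences:
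\begin{enumerate}[label=(\alph*)]
\item $u_k\to u$ in $L^2(D_T)$, $\theta_k\to\theta$ in $C([0,T];L^4)$ and a.e., and $\psi_k\rightharpoonup\psi$ in $L^2(0,T;H^1)$. These limits lie in the spaces of Definition~\ref{def}(i), $\theta\in I$ a.e., and $(u,\theta)(0)=(u_0,\theta_0)$.
\item Suppose also that $m_k\to m$ in $L^2(D_T)$, and let $h=Q(h_a-m)$. Then $\theta_k\to\theta$ in $L^2(0,T;H^1)$, the functions $F'(\theta)$ and $b$ are in $L^1(D_T)$, and \eqref{wu}, \eqref{wt}, \eqref{wp} hold. Moreover $E(t)\le\liminf E_k(t)$ for a.e.\ $t$, and the same inequality holds for $\int_0^t\int_D(\nu|\T u|^2+\kappa|\nabla\psi|^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the notation $f_k,R_k$ of Lemma~\ref{tail}, with $g_k=\psi_k+\omega\theta_k$.

\emph{Step 1: the phase field.} For large $k$ we have $|\bar\theta_k|\le\bar r$. So \eqref{t3} bounds $\psi_k$ in $L^2(0,T;H^1)$ and $R_k$ in $L^1(D_T)$. By \eqref{wt}, $\partial_t\theta_k$ is bounded in $L^2(0,T;(H^1)^*)$. The Aubin--Lions--Simon lemma gives the stated convergence of $\theta_k$. For $\alpha\in[r_0,\ell)$ and $r_k\ge\alpha$, the lower bound on $|G'_{r_k}|$ gives
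\begin{equation}\label{meas}
|\{(t,x)\in D_T:|\theta_k|>\alpha\}|\le C/\gamma(\alpha).
\end{equation}
By Fatou's lemma $\theta$ satisfies the same bound. Letting $\alpha\to\ell$ shows that $\theta\in I$ a.e. Consequently, at almost every point, $\theta_k$ eventually stays in a compact subset of $I$ on which $F_{r_k}=F$ and $\chi_{r_k}=\chi$. Also $\rho_*\le\rho(\theta(t))\le C$ for every $t$.

\emph{Step 2: the velocity.} The flux $j_k$ is bounded in $L^2(D_T)$, so the tensor in \eqref{wu} is bounded in $L^2(0,T;L^1)$. For $v\in\bigcup\V_i$, the functions $(\rho_ku_k,v)$ with large $k$ are thus bounded in $H^1(0,T)$. Moreover $(\rho_k-\rho)u_k\to0$ in $L^1(D)$ uniformly in $t$. A diagonal argument and density give a subsequence for which $(\rho u_k,v)$ converges uniformly on $[0,T]$ for every $v\in\Ld$.

For each $t$, the form $(\rho(t)\,\cdot,\cdot)$ is an equivalent scalar product on $\Ld$. Hence $u_k(t)$ converges weakly to some $u(t)$ for every $t$, and $(\rho u,v)$ is continuous in time. If $t_i\to t$, any weak limit point $w$ of $u(t_i)$ satisfies $(\rho(t)w,v)=(\rho(t)u(t),v)$ for all $v\in\Ld$. So $u$ is weakly continuous. Since $L^2$ embeds compactly in $H^{-1}$, dominated convergence gives $u_k\to u$ in $L^2(0,T;H^{-1})$. The inequality $\|w\|^2\le\|w\|_{H^1_0}\|w\|_{H^{-1}}$ completes the proof of (a).

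\emph{Step 3: uniform integrability.} Assume now that $m_k\to m$ in $L^2(D_T)$ and, after extraction, that $m_k,h_k$ converge a.e. Let $\Sigma\subset D_T$ be measurable, $\alpha\in[r_0,\ell)$ and $r_k\ge\alpha$. By \eqref{t1},
\[
\int_\Sigma(1+|\theta_k|)R_k\le C_\alpha\int_\Sigma(1+|m_k|^2)+C\int_{\{|\theta_k|>\alpha\}}\big(|\theta_k||g_k|+|m_k|^2\big).
\]
The sequence $|m_k|^2$ converges in $L^1(D_T)$, and $\theta_kg_k$ is bounded in $L^2(D_T)$. Both are uniformly integrable. By \eqref{meas}, the last integral is uniformly small once $\alpha$ is close to $\ell$. For this $\alpha$, the first term is uniformly small when $|\Sigma|$ is small. Thus $(1+|\theta_k|)R_k$ is uniformly integrable. Step 1 and Vitali's theorem give
\[
G_{r_k}'(\theta_k)\to G'(\theta),\qquad b_k\to b,\qquad \theta_kf_k\to\theta f\qquad\text{in }L^1(D_T).
\]
So \eqref{wp} holds for a.e.\ $t$ and all $z$ in a countable dense subset of $C^1(\overline D)$. It extends to $H^1\cap L^\infty$ by bounded approximation.

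\emph{Step 4: the capillary stress.} Apply \eqref{t2} first to $\theta_k$ and then to $\theta$:
\[
\int_0^T\|\nabla\theta_k\|^2=\int_0^T(g_k-f_k,\theta_k)\longrightarrow\int_0^T(g-f,\theta)=\int_0^T\|\nabla\theta\|^2 .
\]
Hence $\nabla\theta_k\to\nabla\theta$ in $L^2(D_T)$, and $S_k\to S$ in $L^1(D_T)$. The coefficients $\nu(\theta_k),\kappa(\theta_k)$ converge boundedly a.e. So $\nu_k\T u_k$, $\kappa_k\nabla\psi_k$, $\theta_ku_k$ and $j_k$ converge weakly in $L^2(D_T)$ to the corresponding expressions for the limit. This gives \eqref{wt}, and \eqref{wu} for $v\in\bigcup\V_i$. By density, \eqref{wu} holds on $\V$.

\emph{Step 5: the energy.} Since $u_k$ is bounded in $L^2(0,T;L^4)$, part (a) gives $(\rho_ku_k,u_k)\to(\rho u,u)$ in $L^1(0,T)$. After extraction, this term and $\|\nabla\theta_k\|$, $\|\theta_k\|$, $\|h_k\|$ converge for a.e.\ $t$. Fatou's lemma applies to $G_{r_k}(\theta_k)$ and $|m_k|^2/\chi_{r_k}(\theta_k)$. Finally, $\sqrt{\nu_k}\,\T u_k$ and $\sqrt{\kappa_k}\,\nabla\psi_k$ converge weakly in $L^2(D_T)$, which gives the last assertion.
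\end{proof}

\subsection{Sending $k\to\infty$}
Apply Proposition~\ref{comp}(a) to the solutions from Section~\ref{secn}. Then $u_k\to u$ in $L^2(D_T)$ and $\chi_{r_k}(\theta_k)\to\chi(\theta)$ a.e. By Lemma~\ref{mag}, $m_k\to m$ in $C([0,T];L^2)$, where $m$ solves \eqref{wm} with $m(0)=m_0$. Proposition~\ref{comp}(b) gives the other equations. Along a subsequence,
\[
0\le\frac{q_k\cdot\Gamma_kq_k}{\chi_{r_k}(\theta_k)}\longrightarrow\frac{|q|^2}{\chi(\theta)}\qquad\text{a.e.\ in }D_T .
\]
So \eqref{en} follows from \eqref{enk}, Proposition~\ref{comp}(b), Fatou's lemma and $\limsup E_0^k\le E_0$. This proves Theorem~\ref{T1}.\qed

\section{Vanishing relaxation time: Proof of Theorem \ref{T2}}\label{sectau}
\subsection{Passage to the limit}
The bound \eqref{ap} does not depend on $\tau$. It gives \eqref{unif} and $\|q_k\|^2_{L^2(D_T)}\le C\tau_k$. Proposition~\ref{comp}(a), with $r_k=\ell$ and $\V_k=\V$, provides limits $U,\Theta,\Psi$.

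For each $t$, let $H(t)\in\nabla H^1$ solve $Q((1+\chi(\Theta))H-h_a)=0$, and put $M=\chi(\Theta)H$. Then $H=Q(h_a-M)$ and $M(0)=M_0$. Subtract the equations at two times and test with the difference of the solutions. This gives
\[
\|H(t')-H(t)\|\le\|h_a(t')-h_a(t)\|+\|(\chi(\Theta(t'))-\chi(\Theta(t)))H(t)\|,
\]
so $H,M\in C([0,T];L^2)$. The same argument, applied to $Q((1+\chi(\theta_k))h_k+q_k-h_a)=0$, gives
\[
\|h_k-H\|\le\|q_k\|+\|(\chi(\theta_k)-\chi(\Theta))H\| .
\]
Hence $h_k\to H$ and $m_k=\chi(\theta_k)h_k+q_k\to M$ in $L^2(D_T)$. Proposition~\ref{comp}(b) now gives every assertion except the energy inequality.

\subsection{The initial layer}
Let $E_0^*$ be the energy of $(u_0,\theta_0,M_0)$. In view of \eqref{en} and Proposition~\ref{comp}(b), it remains to show that for each $t>0$,
\begin{equation}\label{layer}
\liminf_{k\to\infty}\int_0^t\int_D\frac{|q_k|^2}{\tau_k\chi(\theta_k)}\ge E_0-E_0^* .
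\end{equation}
Put $c=\chi(\theta_0)$ and $\eta_0=m_0/\sqrt c\in L^2$, with $\eta_0=0$ where $c=0$. The quadratic functional
\[
J(\eta)=\tfrac12\|\eta\|^2+\tfrac12\|Q(h_a(0)-\sqrt c\,\eta)\|^2
\]
is continuous and uniformly convex on $L^2$, and its minimizer is $\sqrt c\,H_0$. Its gradient flow
\[
\eta'=-\eta+\sqrt c\,Q(h_a(0)-\sqrt c\,\eta),\qquad\eta(0)=\eta_0,
\]
therefore satisfies $\int_0^\infty\|\eta'\|^2\,ds=J(\eta_0)-\min J=E_0-E_0^*$. Note that $\eta=0$ where $c=0$. The field $\sqrt c\,\eta$ solves \eqref{meq} without truncation, with $\tau=1$, zero velocity and applied field $h_a(0)$.

Fix $L>0$. On $0<s<L$, the field $m_k(\tau_ks)$ also solves \eqref{meq} without truncation and with $\tau=1$. Its velocity $\tau_ku_k(\tau_ks)$ tends to $0$ in $L^2$. Its coefficient $\chi(\theta_k(\tau_ks))$ tends to $c$ in measure, and its applied field tends to $h_a(0)$. By Lemma~\ref{mag}, $m_k(\tau_ks)\to\sqrt c\,\eta(s)$, and so $q_k(\tau_ks)\to-\sqrt c\,\eta'(s)$ in $L^2((0,L)\times D)$. Fatou's lemma on $\{c>0\}$ shows that the left-hand side of \eqref{layer} is at least $\int_0^L\|\eta'\|^2\,ds$. Letting $L\to\infty$ proves \eqref{layer} and Theorem~\ref{T2}.\qed

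\section{Relative energy: Proof of Theorem \ref{T3}}\label{secrel}
\subsection{The relative energy}
A tilde denotes a difference, such as $\tu=u-U$. A hat marks a quantity evaluated at the regular solution, such as $\hat\chi=\chi(\Theta)$. A dot denotes $\partial_t+U\cdot\nabla$. Put
\[
y=(\theta,m),\quad Y=(\Theta,M),\quad\Phi(s,m)=F(s)+\frac{|m|^2}{2\chi(s)},\quad W=\frac M{\hat\chi},\quad Z=\frac{\dot M}{\hat\chi},\quad A=W-H .
\]
The equations for $M$ and $\Psi$ read $A=-\sigma Z$ and $\Delta\Theta=\Phi_s(Y)-\Psi$. In particular $\Delta\Theta\in C^1(\overline{D_T})$. For any function $\phi$ we write $\phi(y|Y)=\phi(y)-\phi(Y)-\nabla\phi(Y)\cdot\tilde y$.

Let $\delta^2=\|\tu\|^2+\|\tth\|_{H^1}^2+\|\tm\|^2$. We have $\tih=-Q\tm$, so $\|\tih\|\le\delta$. By \eqref{ap}, $\delta\le C$. We write $\approx$ for equality up to a term bounded in absolute value by
\begin{equation}\label{err}
C(1+\|\psi\|)\delta^2+C\delta\big(\|\nabla\tu\|+\|\nabla\tp\|+|\tau-\sigma|\big).
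\end{equation}
All constants are independent of $\tau$. By \eqref{ap} and \eqref{t3}, $\int_0^T\|\psi\|\le C$.

Fix $\alpha\in[r_0,\ell)$ with $\alpha>\max|\Theta|$. Then
\begin{equation}\label{far}
|\tth|\ge c(1+|\theta|)\quad\text{on }\{|\theta|>\alpha\}.
\end{equation}
Using \eqref{far} on this set and Taylor's formula on its complement, we get
\[
|\chi-\hat\chi|\le C|\tth|,\qquad|\chi(\theta|\Theta)|\le C|\tth|^2,\qquad F(\theta|\Theta)\ge-C|\tth|^2 .
\]
Consequently
\begin{equation}\label{coer}
\Phi(y|Y)=F(\theta|\Theta)+\frac{|m-\chi W|^2}{2\chi}-\frac{|W|^2}2\chi(\theta|\Theta)\ge c|\tm|^2-C|\tth|^2 .
\end{equation}
The relative energy is
\[
\mathcal E=\int_D\big(\tfrac\rho2|\tu|^2+\tfrac12|\nabla\tth|^2+\tfrac12|\tih|^2+\Phi(y|Y)\big).
\]
Let $\mathcal F=\int_D(\frac12|\nabla\Theta|^2+\Phi(Y)+\frac12|H|^2)$. The equation for $\Psi$ and the identity $(H,\tih)=-(H,\tm)$ give
\begin{equation}\label{exp}
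\mathcal E=E+\big[\tfrac12(\rho,|U|^2)-(\rho u,U)\big]-\mathcal F-(\Psi,\tth)-(A,\tm).
\end{equation}
We will estimate $\mathcal E+(\tau-\sigma)(Z,\tm)$. The added term is what produces the first order rate.

\subsection{Time evolution}
Assume $\tau>0$. For $v\in\Hd$, the regular solution satisfies
\begin{align}
(\hat\rho U_t+(\hat\jmath\cdot\nabla)U,v)&=-(\hat\nu\T U+\hat S,\nabla v),\label{s1}\\
(\hat S,\nabla v)&=-(\Psi,v\cdot\nabla\Theta)-(A,(v\cdot\nabla)M).\label{s2}
\end{align}
By density it suffices to check these for $v\in\V$. The first follows from \eqref{wu} and \eqref{cont}. The second follows from Lemma~\ref{forces}(a), (b) and $\int_Dv\cdot\nabla[\Phi(Y)]=0$.

Use \eqref{wu} with $v=U$ and \eqref{cont} with $z=|U|^2/2$. Then apply \eqref{s1} with $v=\tu$, together with $\|j-\hat\jmath\|\le C(\delta+\|\nabla\tp\|)$. This gives
\begin{align*}
\ddt\big[\tfrac12(\rho,|U|^2)-(\rho u,U)\big]&=-(\rho U_t+(j\cdot\nabla)U,\tu)+(\nu\T u+S,\nabla U)\\
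&\approx(\hat\nu\T U+\hat S,\nabla\tu)+(\nu\T u+S,\nabla U).
\end{align*}
Next, the chain rule and \eqref{s2} with $v=U$ give the first line below. The other two come from \eqref{wt} and \eqref{wm}, for any field $B\in C^1(\overline{D_T})^d$:
\begin{align*}
\ddt\mathcal F&=(\Psi,\dot\Theta)+(A,\dot M)+(\hat S,\nabla U)+(\partial_th_a,H),\\
\ddt(\Psi,\tth)&=(\dot\Psi+\tu\cdot\nabla\Psi,\tth)-(\kappa\nabla\psi,\nabla\Psi)-(\Psi,\dot\Theta+\tu\cdot\nabla\Theta),\\
\ddt(B,\tm)&=(\dot B+(\tu\cdot\nabla)B,\tm)-(B,q/\tau+\dot M+(\tu\cdot\nabla)M).
\end{align*}
We use the last line with $B=A$ and with $B=Z$. In the second case it gives
\[
(\tau-\sigma)\ddt(Z,\tm)\approx-(\tau-\sigma)(Z,q/\tau+\chi Z).
\]
Insert these formulas and \eqref{en} into \eqref{exp}. The terms $(\Psi,\dot\Theta)$ and $(A,\dot M)$ cancel. By \eqref{s2}, so do $(\hat S,\nabla\tu)$, $(\Psi,\tu\cdot\nabla\Theta)$ and $(A,(\tu\cdot\nabla)M)$. The viscous and mobility terms are
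\[
-(\nu\T u-\hat\nu\T U,\T\tu)\approx-(\nu\T\tu,\T\tu),\qquad
-(\kappa\nabla\psi,\nabla\tp)\approx-(\kappa\nabla\tp,\nabla\tp)+(\dot\Theta,\tp),
\]
where we used \eqref{wt} for $\Theta$. Since the data agree and $A=-\sigma Z$, we obtain
\begin{equation}\label{N}
\big[\mathcal E+(\tau-\sigma)(Z,\tm)\big](t)+\int_0^t\int_D\big(\nu|\T\tu|^2+\kappa|\nabla\tp|^2\big)\le\int_0^tN,
\end{equation}
where
\begin{align*}
N&\approx N_1-\int_D\Big(\frac{|q|^2}{\tau\chi}+Z\cdot q+(\tau-\sigma)\chi|Z|^2\Big),\\
N_1&=(S-\hat S,\nabla U)+(\partial_th_a,\tih)+(\dot\Theta,\tp)-(\dot\Psi,\tth)-(\dot A,\tm).
\end{align*}
If $\tau=\sigma=0$, then $A=q=0$ and the formula for $\ddt(B,\tm)$ is not needed. In that case \eqref{N} holds with $N\approx N_1$.

\subsection{Cancellation of the linear terms}
We show that
\begin{equation}\label{N1}
N_1\approx-(Z,q+\sigma\chi Z).
\end{equation}
Let $B=M+H$. Dropping quadratic terms,
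\[
(S-\hat S,\nabla U)\approx\big(\tih\otimes B+H\otimes(\tm+\tih)-\nabla\tth\otimes\nabla\Theta-\nabla\Theta\otimes\nabla\tth,\nabla U\big).
\]
We have $\Div B=0$ and $QB=Qh_a$, and $\tih$ is a gradient. So Lemma~\ref{forces}(c) gives
\[
(\tih\otimes B,\nabla U)+(\partial_th_a,\tih)=(\dot M+\dot H,\tih).
\]
The field $\dot H+(\nabla U)^\top H=H_t+\nabla(U\cdot H)$ is a gradient, and $Q(\tm+\tih)=0$. Hence
\[
(H\otimes(\tm+\tih),\nabla U)=-(\dot H,\tm+\tih).
\]
The Neumann condition gives $(\nabla\Theta_t,\nabla\tth)=-(\partial_t\Delta\Theta,\tth)$. Together with Lemma~\ref{forces}(c) for the field $\nabla\Theta$, this yields
\[
(\nabla\tth\otimes\nabla\Theta+\nabla\Theta\otimes\nabla\tth,\nabla U)=(\nabla\dot\Theta,\nabla\tth)+((\Delta\Theta)\dot{\ },\tth).
\]
Finally, \eqref{wp} for both solutions gives $(\dot\Theta,\tp)=(\nabla\dot\Theta,\nabla\tth)+(\dot\Theta,\Phi_s(y)-\Phi_s(Y))$. Substitute these four identities into $N_1$ and use $\nabla\Phi(Y)=(\Psi+\Delta\Theta,W)$. We find
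\begin{align*}
N_1&\approx(\dot\Theta,\Phi_s(y)-\Phi_s(Y))-\int_D\nabla^2\Phi(Y)[\dot Y,\tilde y]+(\dot M,\tih)\\
&=(\dot\Theta,\Phi_s(y|Y))-\big(Z,\tm-\chi'(\Theta)\tth W-\hat\chi\tih\big).
\end{align*}
Since $\sigma Z=H-W$,
\[
\tm-\chi'(\Theta)\tth W-\hat\chi\tih=q+\sigma\chi Z+(\chi-\hat\chi)\tih+\chi(\theta|\Theta)W .
\]
The last two terms have $L^1$ norm at most $C\delta^2$.

It remains to bound $\Phi_s(y|Y)$. The function $\Phi_s$ is $C^{1,1}_{\rm loc}$ in $s$ and quadratic in $m$. So $|\Phi_s(y|Y)|\le C|\tilde y|^2$ on $\{|\theta|\le\alpha\}$. On $\{|\theta|>\alpha\}$, \eqref{far} gives
\[
|\Phi_s(y|Y)|\le R+C|\tilde y|^2,\qquad|\theta|\le C|\tth|^2,\qquad|m|^2\le C|\tilde y|^2,
\]
with $R$ as in Lemma~\ref{tail}. The tail estimate \eqref{t1} then yields
\[
\int_{\{|\theta|>\alpha\}}R\le C\|\psi+\omega\theta\|\,\|\tth\|_{L^4}^2+C\|\tilde y\|^2\le C(1+\|\psi\|)\delta^2 .
\]
This proves \eqref{N1}.

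\subsection{Conclusion}
By \eqref{N1}, the remaining terms in $N$ form a square:
\[
N\approx-\int_D\frac{|q+\tau\chi Z|^2}{\tau\chi}\le0 .
\]
If $\tau=\sigma=0$, then simply $N\approx0$. From \eqref{wt} we also have
\[
\tfrac12\ddt\|\tth\|^2=(\Theta\tu-\kappa\nabla\psi+\hat\kappa\nabla\Psi,\nabla\tth)\approx0 .
\]
Add a large multiple of this identity, integrated in time, to \eqref{N}. By \eqref{coer}, \eqref{err} and Young's inequality,
\[
\delta(t)^2+\int_0^t\big(\|\nabla\tu\|^2+\|\nabla\tp\|^2\big)\le C|\tau-\sigma|^2+C\int_0^t(1+\|\psi\|)\delta^2
\]
for a.e.\ $t$. Gr\"onwall's lemma and weak continuity in time complete the proof of Theorem~\ref{T3}.\qed

\begin{remark}\label{sharp}
For $\sigma=0$ the rate is optimal whenever $\dot M\not\equiv0$. Indeed, $q=\tm-\chi\tih-(\chi-\hat\chi)H$, so $\|q\|\le C\delta$. By \eqref{wm} and Theorem~\ref{T3}, $q/\tau\to-\dot M$ in distributions as $\tau\to0$. Hence $\liminf_{\tau\to0}\tau^{-1}\sup_t\delta>0$. For an example, take a smooth applied field that is uniform in space and not constant in time, with $U=0$, $\Theta$ constant and $H=h_a/(1+\chi(\Theta))$.
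\end{remark}

\appendix
\section{The magnetization equation: Proof of Lemma \ref{mag}}
We use the following result of the DiPerna--Lions theory \cite[Section II]{DL}; see also \cite[Section 3.2]{NTW}. Let $u\in L^2(0,T;H^1(\R^d))$ be divergence free, $m_0\in L^2(\R^d)$ and $\xi\in L^1(0,T;L^2(\R^d))$. Then the problem $m_t+(u\cdot\nabla)m=\xi$, $m(0)=m_0$, has a unique distributional solution in $L^\infty(0,T;L^2)$. It belongs to $C([0,T];L^2)$ and satisfies
\begin{equation}\label{DL}
\|m(t)\|^2=\|m_0\|^2+2\int_0^t(\xi,m),\qquad\text{hence}\qquad\|m(t)\|\le\|m_0\|+\int_0^t\|\xi\| .
\end{equation}
Extension by zero transfers this statement to $D$, for $u\in L^2(0,T;\Hd)$ and test functions in $C^1(\overline D)$.

Let $\mathcal N(m)$ be the right-hand side of \eqref{meq}. At each time it is Lipschitz on $L^2$ with constant $\Lambda=(1+\chi_0)/\tau$. Picard iteration based on \eqref{DL} gives existence and uniqueness.

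For the convergence, let $w_n$ solve the linear problem with velocity $u_n$, initial value $m_{0,n}$ and the fixed source $\xi=\mathcal N(m)$. The sequence $w_n$ is bounded in $L^\infty(0,T;L^2)$ and equicontinuous in time against smooth test functions. Each of its limit points in $C_w([0,T];L^2)$ solves the linear problem with data $(u,m_0,\xi)$, and so equals $m$. If $t_n\to t$, then $w_n(t_n)\rightharpoonup m(t)$, and the norms converge by \eqref{DL}. Thus $w_n\to m$ in $C([0,T];L^2)$.

Let $\mathcal N_n$ be the right-hand side of the equation for $m_n$. Applying \eqref{DL} to $m_n-w_n$ gives
\[
\|(m_n-m)(t)\|\le\|(w_n-m)(t)\|+\int_0^T\|\mathcal N_n(m)-\mathcal N(m)\|+\Lambda\int_0^t\|m_n-m\| .
\]
The middle term tends to zero by dominated convergence, since the maps $\Gamma_{k_n}$ are $1$-Lipschitz and converge pointwise to $\Gamma_k$. Gr\"onwall's lemma finishes the proof.\qed

\end{document}
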